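\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\rwr}{\mathbin{\mathrm{wr}}}

\begin{document}

\title{A short proof of the embedding theorem for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roman'kov proved that a finitely generated group in a variety $\M$ is a
subgroup of a $4$-generated group in $\M\A$, where $\A$ is the variety of
abelian groups. We give a short proof, based on one explicit formula and
Pascal's rule, which needs only two generators. Hence every finitely
generated solvable group of derived length $l$ embeds in a $2$-generated
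solvable group of length $l+1$. This settles the question of Mikaelian and
Olshanskii in its stronger form. The same formula gives Roman'kov's theorems
for finite groups, for groups of finite exponent and for countable groups,
with fewer than four generators in each case.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the following theorem
of V.~A.~Roman'kov \cite{Rom}: a finitely generated group $G$ in a variety
$\M$ embeds in a $4$-generated group $H\in\M\A$, and $H$ can be taken finite
when $G$ is finite. Our group $H$ is $2$-generated. The whole argument is
the commutator computation in Lemma~\ref{le:key}; for finite groups one adds
that binomial coefficients are periodic modulo any integer. In the arXiv
version of \cite{Rom} the possibility of using fewer than four generators was
left open, with a negative answer expected. We have not found the
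$2$-generator statement elsewhere.

We recall the background. By a theorem of G.~Higman, B.~H.~Neumann and
H.~Neumann \cite{HNN}, two generators suffice to contain any countable group.
B.~H.~Neumann and H.~Neumann \cite{NN} obtained a version for varieties: a
countable group in $\M$ lies in a $2$-generated group in $\M\A^2$. For
solvable groups their construction adds at most $2$ to the derived length.
This cost is unavoidable for some countable groups, since finitely generated
metabelian groups are residually finite (P.~Hall \cite{Hall}) and so do not
contain $\mathbb{Q}$. V.~H.~Mikaelian and A.~Yu.~Olshanskii \cite{MO}
determined exactly which abelian groups lie in finitely generated metabelian
groups, and asked whether adding $1$ is enough for finitely generated
solvable groups.

The closest earlier work is \cite{Rom}, and we take its central idea: mixed
differences of a fixed total order in two variables can single out one member
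of a finite family of functions \cite[Lemma~9]{Rom}. There the functions are
built by repeated discrete integration, their properties are checked by
induction, and they are then placed along a sparse sequence in a third
dimension. We write the functions down as products of two binomial
coefficients, and interleave them on the rows of a single plane. This removes
the integration, the induction, the sparse sequence and the third dimension.
Each row then takes values in a cyclic group, which lets us merge the
resulting function with one of the two shifts. Such a merging was used for
metabelian groups in \cite[Lemma~2]{MO}. A sparse sequence appears below only
for groups that need not be finitely generated. That device goes back to
\cite{NN}, and we use it as in \cite{Rom}. No result of these papers is used
in our proofs.

Our notation is $g^f=f^{-1}gf$, $[g,f]=g^{-1}g^f$, $G'=[G,G]$ and
$G_{ab}=G/G'$. The subgroup generated by a set $X$ is $\gp(X)$, and $\Z_n$ is
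the cyclic group of order $n$. For an additively written abelian group $B$,
the \emph{Cartesian wreath product} $G\Wr B$ is the semidirect product of the
\emph{base group} $G^B$, consisting of all functions $B\to G$, by $B$, where
$f^v(z)=f(z+v)$. If $B$ is finite we write $G\rwr B$. A variety is closed
under Cartesian powers and subgroups, so
\begin{equation}\label{eq:var}
G\in\M \ \text{ and }\ H\le G\Wr B
\quad\Longrightarrow\quad H'\le G^B\in\M \ \text{ and }\ H\in\M\A .
\end{equation}

For $x\in\Z$ and $k\ge0$, the integer $\binom xk$ is $x(x-1)\cdots(x-k+1)/k!$.
We put $\binom xk=0$ for $k<0$. Then Pascal's rule
\begin{equation}\label{eq:pascal}
\binom{x+1}{k}=\binom{x}{k}+\binom{x}{k-1}
\end{equation}
holds for all integers $x$ and $k$.

\section{Main results}

Problem~2 of \cite{MO}, which is also Question~18.73 of \cite{Kour}, asks
whether finitely generated solvable groups of derived length $l\ge2$ always
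embed in solvable groups of length $l+1$ with two generators or, failing
that, with a number of generators depending only on $l$. The second part was
answered in \cite{Rom}. Corollary~\ref{co:2} answers the first.

Throughout, $\M$ is any variety of groups, and $\A_s$ is the variety of
abelian groups of exponent dividing $s$. Solvable groups are assumed
nontrivial.

\begin{theorem}\label{th:1}
For every finitely generated group $G$ there is a $2$-generated subgroup $H$
of $G\Wr\Z^2$ such that $G$ embeds in $H'$.
\end{theorem}

\begin{corollary}\label{co:2}
Let $G\in\M$ be finitely generated. Then $G$ embeds in a $2$-generated group
$H\in\M\A$. If $G$ is solvable of derived length $l$, then $H$ can be taken
solvable of length $l+1$.
\end{corollary}

\begin{theorem}\label{th:3}
Let $G$ be a countable group with $G_{ab}=F\times T$, where $F$ is free
abelian and $T$ is finite. Then $G$ embeds in a $3$-generated subgroup of
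$G\Wr\Z^3$. If $T=1$, it embeds in a $2$-generated subgroup of $G\Wr\Z$.
\end{theorem}

\begin{corollary}\label{co:4}
A group $G\in\M$ as in Theorem~\ref{th:3} embeds in a group $H\in\M\A$ with
three generators, or with two if $T=1$. If $G$ is solvable of derived length
$l$, then $H$ can be taken solvable of length $l+1$.
\end{corollary}

\begin{theorem}\label{th:5}
Let $G=\gp(g_1,\dots,g_m)$, where $m\ge1$ and $g_1^e=\dots=g_m^e=1$ for some
$e\ge2$. Then $G$ embeds in the derived subgroup of a $2$-generated subgroup
of $G\rwr(\Z_{e^m}\times\Z_{e^{m+1}})$.
\end{theorem}

\begin{corollary}\label{co:6}
Let $G\in\M$.
\begin{enumerate}
\item If $G$ has $m$ generators and exponent $e$, then it embeds in a
$2$-generated group in $\M\A_{e^{m+1}}$ of exponent dividing $e^{m+2}$.
\item If $G$ is finite, then it embeds in a finite $2$-generated group
$H\in\M\A$. Moreover, $H$ can be chosen so that it is a $p$-group if $G$ is,
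and is solvable of length $l+1$ if $G$ is solvable of length $l$.
\end{enumerate}
\end{corollary}

These statements contain all the theorems and corollaries of
\cite[Section~2]{Rom} (we follow the numbering of the arXiv version). The case
$T=1$ of Theorem~\ref{th:3} is Theorem~1 there. Theorem~5 there has four
generators and the active group $\Z_{s^2}\times\Z_s^2$, where $s=e^m$ and $e$
is the least common multiple of the orders of the $g_i$. That group contains
$\Z_{e^m}\times\Z_{e^{m+1}}$, so the corresponding wreath product contains
ours. We leave open whether two generators suffice in Corollary~\ref{co:4}
when $T\ne1$ and $G$ is not finitely generated.

\section{Proof of Theorem \ref{th:1}}

Let $g_1,\dots,g_m$ be elements of an arbitrary group $G$, where $m\ge1$. Fix
$n\ge m$ and put $g_i=1$ for $m<i\le n$. (One may take $n=m$ everywhere
except in Section~\ref{sec:finite}.) Let $a,b$ be the standard generators of
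the active group of $G\Wr\Z^2$, so that
\[
f^a(x,z)=f(x+1,z),\qquad f^b(x,z)=f(x,z+1).
\]
For $g\in G$ let $g^*$ be the function with $g^*(x,z)=g$ if $n\mid z$, and
$g^*(x,z)=1$ otherwise. The map $g\mapsto g^*$ is an embedding of $G$ in the
base group. Define one more function $d$ by
\begin{equation}\label{eq:d}
d(x,ny+i)=g_i^{\binom{x}{m-i}\binom{y}{i}}
\qquad(x,y\in\Z,\ 1\le i\le n).
\end{equation}

\begin{lemma}\label{le:key}
The derived subgroup of $H=\gp(ad,\,b)$ contains $g_1^*,\dots,g_m^*$.
\end{lemma}

\begin{proof}
For $r,s\ge0$ put
\[
d_{r,s}(x,ny+i)=g_i^{\binom{x}{m-i-r}\binom{y}{i-s}},
\]
so that $d_{0,0}=d$. These functions commute with each other, because at each
point their values are powers of the same $g_i$. By Pascal's rule,
\[
d_{r,s}^{\,a}=d_{r,s}\,d_{r+1,s},\qquad
d_{r,s}^{\,b^n}=d_{r,s}\,d_{r,s+1}.
\]
Since $a$ commutes with $b$, and $d$ commutes with every $d_{r,s}$, we get
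\[
[ad,b^n]=[d,b^n]=d_{0,1},\qquad
[d_{r,s},b^n]=d_{r,s+1},\qquad
[d_{r,s},ad]=d_{r+1,s}.
\]
Hence $d_{r,s}\in H'$ whenever $r\ge0$ and $s\ge1$. Now let $1\le j\le m$.
The exponent of $g_i$ in $d_{m-j,j}(x,ny+i)$ is
\[
\binom{x}{j-i}\binom{y}{i-j}.
\]
It equals $1$ if $i=j$. If $i\ne j$ it equals $0$, since one of the two lower
indices is negative. Thus $d_{m-j,j}(x,z)$ is $g_j$ for $z\equiv j\pmod n$
and is $1$ elsewhere. Therefore $g_j^*=d_{m-j,j}^{\,b^j}\in H'$.
\end{proof}

Taking for $g_1,\dots,g_m$ a generating set of $G$, we obtain
$G\simeq\gp(g_1^*,\dots,g_m^*)\le H'$. This proves Theorem~\ref{th:1}.

\begin{proof}[Proof of Corollary \ref{co:2}]
By \eqref{eq:var}, $H\in\M\A$. The group $H'$ contains a copy of $G$ and lies
in a Cartesian power of $G$. So if $G$ has derived length $l$, then $H'$ has
length $l$ and $H$ has length $l+1$.
\end{proof}

\section{Proof of Theorem \ref{th:3}}

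Let $E=G^{\Z}$ be the base group of $G\Wr\Z$, and let $c$ be the generator of
the active group, so $f^c(z)=f(z+1)$. For $g\in G$ let $\hat g\in E$ have the
value $g$ at $0$ and the value $1$ elsewhere. Choose $u_1,\dots,u_k\in G$
whose images generate $T$, with $k=0$ if $T=1$. List the elements of $G$ as
$v_1,v_2,\dots$, allowing repetitions. Define $f\in E$ by $f(2^i)=v_i$ for
$i\ge1$, and $f(z)=1$ at all other points. Put $f_i=f^{c^{2^i}}$.

\begin{lemma}\label{le:split}
The group $L=\gp(\hat u_1,\dots,\hat u_k,f_1,f_2,\dots)$ contains a copy of
$G$.
\end{lemma}

\begin{proof}
Evaluation at $0$ is a homomorphism $\pi\colon L\to G$, and it is onto since
$f_i(0)=v_i$. An integer $z\ne0$ has at most one expression as $2^j-2^i$, so
at most one of the listed generators of $L$ is nontrivial at $z$. Hence the
elements of $L'$ are trivial away from $0$. As $\pi(L')=G'$, it follows that
$L'=\{\hat g: g\in G'\}$.

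Let $N=\gp(G',u_1,\dots,u_k)$ and $\hat N=\{\hat g:g\in N\}$. Then
$L'\le\hat N\le L$, and $\pi$ induces an epimorphism of abelian groups
$L/\hat N\to G/N\simeq F$. It splits because $F$ is free abelian. Let
$S/\hat N$ be the image of a splitting. Then $\pi$ maps $\hat N$
isomorphically onto $N$ and induces an isomorphism $S/\hat N\to G/N$. So it
maps $S$ isomorphically onto $G$.
\end{proof}

If $T=1$, then $L\le\gp(c,f)$, which gives the second assertion of the
theorem.

In general, apply Lemma~\ref{le:key} to the elements
$f,\hat u_1,\dots,\hat u_k$ of the group $E$. It gives an element
$d\in E^{\Z^2}$ such that $\gp(ad,b)'$ contains
$f^*,\hat u_1^*,\dots,\hat u_k^*$. Identify $E^{\Z^2}$ with $G^{\Z^3}$. Then
$E\Wr\Z^2$ becomes a subgroup of $G\Wr\Z^3$. Write $c$ also for the shift in
the third coordinate, so that $(w^*)^c=(w^c)^*$ for all $w\in E$. The derived
subgroup of $H=\gp(ad,b,c)$ is invariant under $c$, so it also contains every
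$f_i^*$. Thus it contains a copy of $L$, and hence of $G$.
Theorem~\ref{th:3} follows.

\begin{proof}[Proof of Corollary \ref{co:4}]
Apply \eqref{eq:var}. For solvable $G$ this bounds the length of $H'$ by $l$.
The bound is attained: for $H=\gp(ad,b,c)$ the group $H'$ contains a copy of
$G$, and for $H=\gp(c,f)$ it maps onto $G$, since $[f,c^{2^i}](0)=v_i$.
\end{proof}

\section{Proof of Theorem \ref{th:5}}\label{sec:finite}

It suffices to see that the function \eqref{eq:d} has suitable periods. Put
\[
k=\lfloor m/2\rfloor,\qquad q=e^{k+1},\qquad n=e^{m-k}.
\]
Then $n\ge2(m-k)\ge m$, $q\mid e^m$ and $nq=e^{m+1}$.

Let $1\le j\le m$. Since $j<2^{k+1}$, no prime divides $j$ more than $k$
times, and so $\gcd(j,q)$ divides $e^k$. The identity
$j\binom qj=q\binom{q-1}{j-1}$ shows that $\binom qj$ is divisible by
$q/\gcd(j,q)$, and therefore by $e$. By Vandermonde's identity,
\[
\binom{x+q}{i}=\sum_{j=0}^{i}\binom qj\binom{x}{i-j}\equiv\binom xi\pmod e
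\qquad(x\in\Z,\ 0\le i\le m).
\]
As $g_i^e=1$ for all $i$, the function $d$ has period $q$ in the first
variable and period $nq$ in the second.

Consequently $d$ lies in the subgroup $P\le G^{\Z^2}$ of functions fixed by
$C=\gp(a^{e^m},b^{e^{m+1}})$. The group $H$ of Lemma~\ref{le:key} lies in
$P\rtimes\Z^2$, and factoring out the central subgroup $C$ gives an
epimorphism
\[
P\rtimes\Z^2\longrightarrow G\rwr(\Z_{e^m}\times\Z_{e^{m+1}}).
\]
It is injective on $P$, which contains $H'$. So the image of $H$ is a
$2$-generated group whose derived subgroup contains a copy of $G$. This
proves Theorem~\ref{th:5}.

\begin{proof}[Proof of Corollary \ref{co:6}]
We may assume $G\ne1$. Take the group given by Theorem~\ref{th:5}, with $e$
the exponent of $G$. It lies in an extension of a finite direct power of $G$
by a finite abelian group of exponent $e^{m+1}$. This gives (1), and the
assertions of (2) on finite groups and $p$-groups. The derived length is
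found as in Corollary~\ref{co:2}.
\end{proof}

\end{document}
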